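\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\parC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\aoneberk}{\mathbb{A}^1_{an}}
\newcommand{\poneberk}{\mathbb{P}^1_{an}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}
\title{Oscillating wandering domains over $\C_p$ by moving one zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Esparza-Amador and Kiwi on oscillating wandering domains of $p$-adic entire maps. Only one zero is perturbed, and no genericity assumption is needed.
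\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the iteration of transcendental entire maps over $\C_p$, a subject begun by B\'ezivin~\cite{Bezivin}. Following Favre, Kiwi and Trucco~\cite{FKT}, we let such a map $f$ act on the Berkovich affine line $\aoneberk$, and define its \emph{Fatou set} as the open set where the iterates are locally a normal family. A component $U$ of the Fatou set is a \emph{wandering domain} if the sets $f^{\circ n}(U)$, $n \ge 0$, are pairwise distinct. A wandering domain is \emph{oscillating} if it contains a point whose orbit is unbounded and does not tend to $\infty$.

Wandering domains of polynomials over $\C_p$ were discovered by Benedetto~\cite{Ben02,Ben06}. He made an orbit alternate between a wildly ramified region, where small disks contract, and a neighborhood of a repelling fixed point, where they expand. Fern\'andez~\cite{Fernandez} extended the construction to perturbations of Benedetto's family, and Rivera-Letelier~\cite[Section~4]{RL} gave a streamlined version of it. In all these examples the orbit is bounded.

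Esparza-Amador and Kiwi~\cite{EK} adapted Benedetto's mechanism to obtain the first oscillating examples. Their maps are as follows. Let $\br=(R_j)_{j \ge 1}$ satisfy
\begin{equation}\label{eq:radii}
  p<R_1<R_2<\cdots, \qquad R_j \to \infty,
\end{equation}
and let $\parC(\br)$ be the set of sequences $\bc=(c_j)_{j\ge1}$ in $\C_p$ with $|c_j|=R_j$ for all $j$. To $\bc \in \parC(\br)$ one associates
\[
  f_\bc(z):=\frac{z^p}{p}\prod_{j\ge1}\left(1-\frac{z}{c_j}\right).
\]
The main theorem of~\cite{EK} assumes that $\br$ is \emph{generic}: in addition to~\eqref{eq:radii}, no $R_j$ lies in the forward orbit of an earlier $R_i$ under the maximum modulus function of $f_\bc$. It asserts that, for every $\bc \in \parC(\br)$ and every sequence of positive numbers $(\varepsilon_j)$, there is $\bc' \in \parC(\br)$, with $|c_j-c_j'|<\varepsilon_j$ for all $j$, such that $f_{\bc'}$ has an oscillating wandering domain. We prove the following statement, which gives that theorem on taking $\varepsilon=\varepsilon_1$.

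\begin{introtheorem}\label{thm:main}
  Let $\br$ satisfy~\eqref{eq:radii}, let $\bc \in \parC(\br)$, and let $\varepsilon>0$. Then there is $a \in \C_p$ with $|a-c_1|<\varepsilon$ such that $\bc'=(a,c_2,c_3,\dots)$ belongs to $\parC(\br)$ and $f_{\bc'}$ has an oscillating wandering domain.
\end{introtheorem}

The dynamical mechanism is still Benedetto's, as is the use of nested disks in a one-parameter family. The idea of returning from far away through distant zeros is that of~\cite{EK}. What we simplify is the selection of the parameter. The earlier proofs keep track of the exact rate at which the orbit moves with the parameter. In~\cite{Ben06} this is a bijectivity statement carried through an induction, and in~\cite{RL} it takes the form of exact distance formulas. In~\cite{EK} it requires computing partial derivatives along the orbit with respect to infinitely many zeros, and these feed a stability lemma for cylinder sets and a two-step connecting lemma.

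Here the induction carries only surjectivity. We prescribe a chain of disks, each covered by the image of the previous one. The usual covering argument of one-dimensional dynamics, run in parameter space, gives nested parameter disks realizing longer and longer portions of the chain. Since $\C_p$ is not spherically complete, we must also show that their radii tend to $0$. This is done afterwards, by inspecting one excursion and ignoring the history of the orbit. Our parameter is the very zero that the orbit approaches at the end of the excursion, so an upper bound suffices: the orbit moves more slowly than the zero does.

\medskip
The paper is organized as follows. Section~\ref{s:prelim} collects the background. In Section~\ref{s:chain} we define the chain, state Lemmas~\ref{l:covering}, \ref{l:disk} and~\ref{l:shrinking}, and deduce Theorem~\ref{thm:main} from them. The three lemmas are proved in Sections~\ref{s:covering}, \ref{s:disk} and~\ref{s:shrinking}. No result of~\cite{EK}, or of the other constructions just mentioned, is used.

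\section{Preliminaries}\label{s:prelim}

\subsection{Disks}
We normalize $|p|=1/p$. Without further qualification, a \emph{disk} is a set
\[
  \Dbar(z,r)=\{w \in \C_p : |w-z| \le r\}, \qquad r \in |\C_p^\times|=p^{\Q}.
\]
The radius of a disk $T$ is denoted by $\rad T$. A function is \emph{analytic} on $T$ if it is the sum of a power series converging on $T$. The supremum norm $\|\cdot\|_T$ is multiplicative on analytic functions. See~\cite{BenBook,Robert} for this and for the following standard facts.

\begin{lemma}\label{l:basic}
  Let $h$ be a non-constant analytic function on a disk $T$.
  \begin{enumerate}
  \item The set $h(T)$ is a disk, and $|h(z)-h(w)| \le \dfrac{\rad h(T)}{\rad T}\,|z-w|$ for all $z,w \in T$.
  \item Every disk contained in $h(T)$ is the image of a disk contained in $T$.
  \item If $\tilde h$ is analytic on $T$ and $\|\tilde h-h\|_T<\rad h(T)$, then $\tilde h(T)=h(T)$.
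  \end{enumerate}
\end{lemma}

\begin{proof}
  Expand $h(z)=\sum h_i(z-t)^i$ about any $t \in T$. By the Newton polygon, $h$ maps each disk $\Dbar(t,r)\subset T$ onto $\Dbar(h(t),s(r))$, where $s(r)=\max_{i\ge1}|h_i|r^i$. Since $s(r)/r$ is non-decreasing, (1) follows. For (2), take $t$ with $h(t)$ in the given disk $E$ and solve $s(r)=\rad E$; the solution lies in $p^\Q$. In (3), the set $\tilde h(T)$ lies in $h(T)$ and has two points at distance $\rad h(T)$. It is a disk by (1), so it equals $h(T)$.
\end{proof}

We will also use that $\{u : |u-1|\le\eta\}$ is a multiplicative group for $0 \le \eta<1$.

\subsection{Fatou sets}
We write $\cD(z,r)$ for the open Berkovich disk of center $z$ and radius $r$. It is a connected open subset of $\aoneberk$, and $\C_p$ is dense in $\aoneberk$. A family of analytic maps is \emph{normal} if every sequence in it has, near each point, a subsequence converging pointwise to a continuous map into $\poneberk$. We need two general results, only in order to pass from a disk to a Fatou component.

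\begin{theorem}[{\cite[Theorems~2.1 and~6.5]{FKT}}]\label{t:FKT}
  \leavevmode
  \begin{enumerate}
  \item A family of analytic maps on an open Berkovich disk is normal if all their images avoid one fixed open Berkovich disk.
  \item Every Fatou component of a transcendental entire map is bounded.
  \end{enumerate}
\end{theorem}

\section{An oscillating chain of disks}\label{s:chain}

\subsection{The one-parameter family}
Fix $\br$ and $\bc$ as in Theorem~\ref{thm:main}, and set
\[
  R:=R_1, \qquad \varrho:=p^{-1/(p-1)}, \qquad \lambda:=pR^{p-1}, \qquad B_j:=\Dbar(c_j,1) \quad (j \ge 1).
\]
Note that $1/p \le \varrho<1$, that $\lambda>R$, and that $|z|=R_j$ on $B_j$. For $a \in B_1$ let
\[
  f_a(z):=g(z)\left(1-\frac za\right), \qquad\text{where}\quad g(z):=\frac{z^p}{p}P(z), \quad P(z):=\prod_{j\ge2}\left(1-\frac z{c_j}\right).
\]
This is the map associated to $(a,c_2,c_3,\dots)\in\parC(\br)$. We write $f:=f_{c_1}$ for the unperturbed map. Since $|P|=1$ on $\Dbar(0,R)$, Lemma~\ref{l:basic}(1) gives
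\begin{equation}\label{eq:P}
  \left|\frac{P(w)}{P(z)}-1\right| \le \frac{|z-w|}{R} \qquad\text{for } |z|,|w| \le R.
\end{equation}

Every $f_a$ fixes $0$ and maps the disk $\Dbar(0,r)$ onto $\Dbar(0,\varphi(r))$, where
\[
  \varphi(r):=p\,r^p\prod_{j\ge1}\max\{1,r/R_j\}.
\]
The function $\varphi$ is an increasing homeomorphism of $[0,\infty)$, with $\varphi(\varrho)=\varrho$ and $\varphi(r)>r$ for $r>\varrho$. For $i \in \Z$ put
\[
  r_i:=\varphi^{\circ i}(R) \in p^\Q, \qquad D_i:=\Dbar(0,r_i).
\]
The $r_i$ are larger than $\varrho$, increase with $i$, and tend to $\infty$ as $i \to +\infty$. Also,
\begin{equation}\label{eq:r}
  r_{-1}=(R/p)^{1/p} \le R/p.
\end{equation}
The disk $B_j$ contains a zero of $f$, and $\|f\|_{B_j}=pR_j^{p-1}\prod_{i<j}(R_j/R_i)>R$. Thus
\begin{equation}\label{eq:markov}
  f_a(D_i)=D_{i+1} \quad (a \in B_1,\ i \in \Z), \qquad\qquad f(B_j)\supset D_0 \quad (j \ge 1).
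\end{equation}

\subsection{The chain}
For $k \ge 1$, let $j(k)$ be the largest $j$ with $R_j \le r_k$. Then $B_{j(k)} \subset D_k$ and $j(k)\to\infty$. Choose a positive integer $m_k$ with
\begin{equation}\label{eq:m}
  p^{-m_k}\, r_{2k+1} \le \varrho.
\end{equation}
In particular $m_k \to \infty$. Consider the word
\[
  W_k:=D_{-m_k}\cdots D_{-2}\,D_{-1}\ \underbrace{B_1\cdots B_1}_{k}\ D_0\,D_1\cdots D_{k-1}\ B_{j(k)}.
\]
Its first part contracts small disks, the repeated $B_1$ pins down the parameter, and the remaining letters take the orbit far away and back. Define a sequence of disks by
\[
  E_0E_1E_2\cdots:=B_1\,W_1\,W_2\,W_3\cdots.
\]
Let $N_k$ be the index at which $W_k$ begins, and $M_k$ the index of its first letter $B_1$:
\[
  N_1=1, \qquad M_k=N_k+m_k, \qquad N_{k+1}=M_k+2k+1.
\]
Since $D_0$ contains $B_1$ and every $D_{-m_k}$, it follows from~\eqref{eq:markov} that
\begin{equation}\label{eq:chain}
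  f(E_n)\supset E_{n+1} \qquad\text{for all } n \ge 0.
\end{equation}

\subsection{Reduction to three lemmas}
The first lemma realizes every finite portion of the chain.

\begin{lemma}[Covering]\label{l:covering}
  Given $\varepsilon>0$, there are $x \in B_1$, $\ell \ge 1$, and disks $B_1 \supset T_0\supset T_1\supset\cdots$ such that $|a-c_1|<\varepsilon$ on $T_0$ and, for every $n \ge 0$, the function
  \[
    \Phi_n(a):=f_a^{\circ(\ell+n)}(x)
  \]
  maps $T_n$ onto $E_n$.
\end{lemma}

The functions $\Phi_n$ are analytic on $B_1$, because $f_a(z)$ is entire in $(z,1/a)$. The second lemma concerns a single map. It plays the role of the Uniform Disk Lemma of~\cite{EK}.

\begin{lemma}[Fatou disk]\label{l:disk}
  Let $a \in B_1$, and let $(y_n)_{n\ge0}$ be an orbit of $f_a$ with $y_n \in E_n$ for all $n$. Then no orbit of $f_a$ starting in $\Dbar(y_1,\varrho^2)$ meets $\Dbar(0,\varrho)$.
\end{lemma}

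The third lemma ensures that the whole chain is realized by a parameter in $\C_p$.

\begin{lemma}[Shrinking]\label{l:shrinking}
  The disks of Lemma~\ref{l:covering} satisfy $\rad T_n \to 0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given the three lemmas]
  By Lemma~\ref{l:shrinking} and the completeness of $\C_p$, the disks $T_n$ have a common point $a$. Then $|a-c_1|<\varepsilon$, and $y_n:=\Phi_n(a)$ is an orbit of $f_a$ with $y_n\in E_n$ for all $n$. It is unbounded and does not tend to $\infty$, since
  \[
    |y_{N_{k+1}-1}|=R_{j(k)}\to\infty, \qquad |y_{M_k}|=R.
  \]

  For each $n$, the points of $\cD(y_1,\varrho^2)$ sent into $\cD(0,\varrho)$ by $f_a^{\circ n}$ form an open set. By Lemma~\ref{l:disk} this set does not meet $\C_p$, so it is empty. By Theorem~\ref{t:FKT}, the point $y_1$ lies in a Fatou component $U$ of $f_a$, and $U$ is bounded. If $f_a^{\circ n}(U)=f_a^{\circ m}(U)$ for some $n>m \ge 0$, the orbit of $y_1$ would stay in the bounded set $\bigcup_{i<n}f_a^{\circ i}(U)$. Hence $U$ is a wandering domain, and it is oscillating because it contains $y_1$.
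\end{proof}

\section{Covering lemma}\label{s:covering}

To start the induction we need the expansion on $B_1$. The next estimate and Lemma~\ref{l:contraction} are the counterparts, for our family, of the perturbation lemmas in~\cite{Ben06} and~\cite[Section~4]{RL}.

\begin{lemma}\label{l:expansion}
  Let $a,b,z,w \in B_1$ with $|z-w|<|a-b|$, and let $n \ge 1$. If $f_a^{\circ i}(z)$ and $f_b^{\circ i}(w)$ lie in $B_1$ for $0 \le i<n$, then
  \[
    |f_a^{\circ n}(z)-f_b^{\circ n}(w)|=\lambda^n|a-b|.
  \]
\end{lemma}

\begin{proof}
  Since $\lambda>1$, the lemma follows by induction from this claim: if $z,w\in B_1$ and $|z-w|\ne|a-b|$, then
  \[
    |f_a(z)-f_b(w)|=\lambda\delta, \qquad\text{where } \delta:=\max\{|z-w|,|a-b|\}.
  \]
  To prove the claim, write
  \[
    f_a(z)-f_b(w)=\frac{g(z)}{a}\Big[(a-b)-(z-w)+(b-w)(1-u)\Big], \qquad u:=\frac ab\left(\frac wz\right)^{p}\frac{P(w)}{P(z)}.
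  \]
  We have $|g(z)/a|=\lambda$, $|(a-b)-(z-w)|=\delta$ and $|b-w|\le1$. Each of $a/b$, $w/z$ and $P(w)/P(z)$ is within $\delta/R$ of $1$, the last by~\eqref{eq:P}. So $|1-u|\le\delta/R<\delta$, and the bracket has absolute value $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:covering}]
  Take $\ell\ge1$ with $\lambda^{-\ell}<\varepsilon$, and let $T_0:=\Dbar(c_1,\lambda^{-\ell})$. Since $f(B_1)\supset B_1$, there is $x$ with $f^{\circ i}(x)\in B_1$ for $0\le i\le\ell$. Let $a \in T_0\setminus\{c_1\}$. For $i=1,\dots,\ell$ in turn, Lemma~\ref{l:expansion} gives
  \[
    |f_a^{\circ i}(x)-f^{\circ i}(x)|=\lambda^i|a-c_1|\le1,
  \]
  and hence $f_a^{\circ i}(x)\in B_1$. The case $i=\ell$ shows that $\Phi_0(T_0)$ is a disk of radius $1$ inside $B_1$. Thus $\Phi_0(T_0)=B_1=E_0$.

  Now suppose that $T_n\subset T_0$ and that $\Phi_n$ maps $T_n$ onto $E:=E_n$. The disk $E$ contains $0$ or has radius $1$, so $\|z-c_1\|_E\ge1$. Therefore $\|z\|_E\le\max\{\|z-c_1\|_E,R\}\le R\,\|z-c_1\|_E$. For $a\in T_0$, multiplicativity of the norm gives
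  \[
    \|f_a-f\|_E=\frac{|a-c_1|}{R^2}\,\|z\|_E\,\|g\|_E \le \lambda^{-\ell}\,\frac{\|z-c_1\|_E\,\|g\|_E}{R}=\lambda^{-\ell}\,\|f\|_E.
  \]
  Since $E$ contains a zero of $f$, we have $\|f\|_E=\rad f(E)$. As $\Phi_{n+1}(a)=f_a(\Phi_n(a))$, it follows that
  \[
    \|\Phi_{n+1}-f\circ\Phi_n\|_{T_n}<\rad f(E).
  \]
  But $f\circ\Phi_n$ maps $T_n$ onto $f(E)$. By Lemma~\ref{l:basic}(3), so does $\Phi_{n+1}$. By~\eqref{eq:chain} and Lemma~\ref{l:basic}(2), some disk $T_{n+1}\subset T_n$ is mapped onto $E_{n+1}$ by $\Phi_{n+1}$.
\end{proof}

\section{Fatou disk}\label{s:disk}

This is where wild ramification enters: the $p$-th power map contracts near $1$.

\begin{lemma}\label{l:contraction}
  Let $a,b\in B_1$ and $m\ge1$. Suppose that $z\in D_{-m}$, that $f_a^{\circ m}(z)\in B_1$, and that $|w-z|\le\varrho\, r_{-m}$. Then $|w|=|z|=r_{-m}$, and
  \[
    |f_a^{\circ m}(z)-f_b^{\circ m}(w)|\le\max\left\{\varrho R\,p^{-m},\ \frac{|a-b|}{p}\right\}.
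  \]
\end{lemma}

\begin{proof}
  For $0\le i\le m$ let $z_i:=f_a^{\circ i}(z)$ and $w_i:=f_b^{\circ i}(w)$. We have $|z_i|\le r_{i-m}$, and a strict inequality would force $|z_m|<R$. So $|z_i|=r_{i-m}$, and the first assertion follows. Put
  \[
    u_i:=|w_i/z_i-1|, \qquad v:=|a-b|/R.
  \]
  Then $u_0\le\varrho$ and $v<1/p\le\varrho$.

  Suppose that $i<m$ and $u_i\le\varrho$. Then $|w_i|=|z_i|\le R/p$ by~\eqref{eq:r}, so $|z_i-w_i|/R\le u_i/p$. We bound the distance to $1$ of each factor in
  \[
    \frac{w_{i+1}}{z_{i+1}}=\left(\frac{w_i}{z_i}\right)^p\cdot\frac{P(w_i)}{P(z_i)}\cdot\frac{1-w_i/b}{1-z_i/a}.
  \]
  For the first factor it is at most $\max\{u_i/p,u_i^p\}=u_i/p$, by the binomial formula and $\varrho^{p-1}=1/p$. For the second it is at most $u_i/p$, by~\eqref{eq:P}. For the third it equals
  \[
    \left|\frac{z_i}{a}-\frac{w_i}{b}\right|\le\max\left\{\frac{|z_i-w_i|}{R},\frac{|w_i|\,|a-b|}{R^2}\right\}\le\frac{\max\{u_i,v\}}{p}.
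  \]
  Hence $u_{i+1}\le\max\{u_i,v\}/p\le\varrho$. By induction, $u_m\le\max\{\varrho\,p^{-m},v/p\}$. Multiplying by $|z_m|=R$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:disk}]
  Let $V_k:=\Dbar(y_{N_k},\varrho^2)$ and take $w\in V_k$. Since $\varrho<r_{-m_k}$, Lemma~\ref{l:contraction} applies with $b=a$ and $z=y_{N_k}$. It gives $|w|>\varrho$ and
  \[
    |f_a^{\circ m_k}(w)-y_{M_k}|\le\varrho R\,p^{-m_k}.
  \]
  In particular, $f_a^{\circ m_k}(w)$ and $y_{M_k}$ both lie in $D_0$, which $f_a^{\circ(2k+1)}$ maps onto $D_{2k+1}$. By Lemma~\ref{l:basic}(1) and~\eqref{eq:m},
  \[
    |f_a^{\circ(m_k+2k+1)}(w)-y_{N_{k+1}}|\le\frac{r_{2k+1}}{R}\cdot\varrho R\,p^{-m_k}\le\varrho^2.
  \]
  Thus an orbit starting in $V_1$ is in $V_k$ at time $N_k-1$, for every $k$, and each $V_k$ is disjoint from $\Dbar(0,\varrho)$. Since $f_a$ maps $\Dbar(0,\varrho)$ into itself, the orbit never meets this disk.
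\end{proof}

\section{Shrinking lemma}\label{s:shrinking}

We compare two parameters along the single word $W_k$.

\begin{proof}[Proof of Lemma~\ref{l:shrinking}]
  Fix $k\ge1$, and let $T:=T_{N_{k+1}}$ and $\tau:=\rad T$. Since the disks $T_n$ are nested and $m_k\to\infty$, it suffices to show that
  \[
    \tau\le\max\{R\,p^{-m_k},\ \varrho^{-1}R\,\lambda^{-k}\}.
  \]
  Assume that $\tau>R\,p^{-m_k}$, and choose $a,b\in T$ with $|a-b|=\varrho\tau$. Recall that $\Phi_n(T)\subset E_n$ for all $n\le N_{k+1}$. In particular $\Phi_{N_k}(T)\subset D_{-m_k}$, so Lemma~\ref{l:basic}(1) gives
  \[
    |\Phi_{N_k}(a)-\Phi_{N_k}(b)|\le\varrho\,r_{-m_k}.
  \]
  As $\Phi_{M_k}(a)\in B_1$, Lemma~\ref{l:contraction} yields
  \[
    |\Phi_{M_k}(a)-\Phi_{M_k}(b)|\le\max\left\{\varrho R\,p^{-m_k},\ \frac{|a-b|}{p}\right\}<|a-b|.
  \]
  Now $E_n=B_1$ for $M_k\le n<M_k+k$, and $E_{M_k+k}=D_0$. By Lemma~\ref{l:expansion},
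  \[
    \lambda^k\varrho\,\tau=|\Phi_{M_k+k}(a)-\Phi_{M_k+k}(b)|\le R,
  \]
  which is the required bound.
\end{proof}

\end{document}
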